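# A short proof of the McDowell–Mycroft theorem on Hamilton ℓ-cycles in randomly perturbed hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDowell and Mycroft proved that, for $2\le \ell<k$, a $k$-uniform hypergraph with suitably large minimum degree acquires a Hamilton $\ell$-cycle when random edges are added with probability $n^{-(k-\ell)-c}$. We give a self-contained proof in about two pages. It uses no absorption, regularity, tiling theorem or concentration inequality. It needs only positive edge density, and it gives an explicit $c$ that is linear in the density.

## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph, which we identify with its edge set. A *Hamilton $\ell$-cycle* is a spanning subgraph whose vertices can be ordered cyclically so that each edge consists of $k$ consecutive vertices and consecutive edges share exactly $\ell$ vertices. We write $\delta_j(H)$ for the least number of edges of $H$ containing a set of $j$ vertices. The $k$-graph $H_p^+$ is obtained from $H$ by adding each non-edge independently with probability $p$. "With high probability" means with probability tending to $1$ as the number $n$ of vertices grows.

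The model is due to Bohman, Frieze and Martin [3], and Krivelevich, Kwan and Sudakov [12] treated $\ell=1$. For $\ell\ge2$ and empty $H$, the threshold for a Hamilton $\ell$-cycle is $n^{-(k-\ell)}$, by Dudek and Frieze [5]. McDowell and Mycroft showed that a minimum degree condition saves a power of $n$.

**Theorem A** ([13, Theorem 1.6]). *Let $2\le\ell<k$ and $\ell'=\max(\ell,k-\ell)$. For every $\alpha>0$ there is $c>0$ with the following property. If $H$ is an $n$-vertex $k$-graph with $\delta_{\ell'}(H)\ge\alpha n^{k-\ell'}$, if $k-\ell$ divides $n$, and if $p\ge n^{-(k-\ell)-c}$, then with high probability $H_p^+$ contains a Hamilton $\ell$-cycle.*

### Previous proofs

All the earlier proofs known to me use the absorbing method.

- McDowell and Mycroft [13] combine an absorbing lemma, a connecting lemma and a reservoir. They rely on hypergraph regularity and on the Johansson–Kahn–Vu theorem [10].
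- Han and Zhao [9] weakened the hypothesis to $\delta_1(H)\ge\alpha n^{k-1}$. Their proof avoids regularity. It uses absorbing, connecting and path-cover lemmas, together with Janson's inequality.
- Bedenknecht, Han, Kohayakawa and Mota [2] treated tight cycles ($\ell=k-1$) and their powers.
- Han, Im, Wang and Zhang [7] weakened the hypothesis to positive edge density. Their paper develops an absorbing lemma based on Montgomery's bipartite templates (see the account in [4]).

### What is new

We prove the following form of the theorem from first principles.

**Theorem 1.** *Let $2\le\ell<k$ and $0<\gamma\le1$, and put $c=\gamma/(10k)$. Let $H$ be a $k$-graph with $n$ vertices and at least $\gamma n^k$ edges, where $k-\ell$ divides $n$. If $p\ge n^{-(k-\ell)-c}$, then with high probability $H_p^+$ contains a Hamilton $\ell$-cycle.*

This implies Theorem A in full. Indeed, if $\delta_j(H)\ge\alpha n^{k-j}$ for some $1\le j<k$, then

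$$|H|\ \ge\ \alpha n^{k-j}\binom nj\Big/\binom kj\ \ge\ \alpha k^{-k}n^k .$$

The contribution is the proof, since the sufficiency of positive density is due to [7]. The explicit exponent is a by-product. Its linear dependence on $\gamma$ is best possible for fixed $k$, by the construction in [13, Lemma 2.6].

The idea is to ask $H$ for nothing more than a random greedy matching, which supplies every $d$-th edge of the cycle for a constant $d$. All other vertices are placed uniformly at random. The rest of the cycle is slightly sparser than a whole cycle, and this accounts for the saving of a power of $n$. A second moment argument then finds all the remaining edges together, so there are no paths to connect and no leftover vertices to absorb.

### Credit for the tools

Lemma 2 below is a weak form of the spread lemma of Alweiss, Lovett, Wu and Zhang [1] and Frankston, Kahn, Narayanan and Park [6]. Our proof uses their idea of repeatedly shrinking the sets, and a streamlined version of the truncated second moment of Mossel, Niles-Weed, Sun and Zadik [14].

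Inequality (3) is the vertex-spread property of Pham, Sah, Sawhney and Simkin [16]. Step 3 is an instance of a proposition of Kelly, Müyesser and Pokrovskiy [11]. Spread measures have been applied to randomly perturbed graphs by Nenadov and Pham [15] and, as I recall, in [8]. I cite [7] and [8] without having had access to their full texts.

None of these results is assumed below.

## 2. A second moment lemma

Let $X$ be a finite set, and let $X_p$ be the random subset containing each element independently with probability $p$.

Consider a finite family $(A_i)_{i\in I}$ of subsets of $X$, with repetitions allowed, and weights $w_i\ge0$. For $J\subseteq I$ write $w(J)=\sum_{i\in J}w_i$. The family is *$q$-spread* if

$$w(\{i: S\subseteq A_i\})\le q^{|S|}\qquad\text{for every }S\subseteq X .$$

Taking $S=\varnothing$ shows that $w(I)\le1$.

**Lemma 2.** *Let $q>0$ and $0<p\le1$, and let $r\ge0$ be an integer. Suppose that $(A_i)_{i\in I}$ is $q$-spread and that $|A_i|<2^r$ for all $i$. If $W_1,\dots,W_r$ are independent copies of $X_p$, then*

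$$\mathbb P\big(A_i\subseteq W_1\cup\dots\cup W_r\text{ for some }i\big)\ \ge\ w(I)-2r\sqrt{q/p}.$$

*Proof.* We use induction on $r$. If $r=0$, then every $A_i$ is empty and the claim is trivial. Let $r\ge1$, and put $t=2^{r-1}$ and $W=W_r$. We may assume that $4q\le p$, since otherwise the right-hand side is negative.

Call $j\in I$ a *witness* for $i\in I$ if

$$A_j\subseteq W\cup A_i\qquad\text{and}\qquad |A_i\cap A_j|<t .$$

Let $B$ be the set of indices that have no witness, and put

$$Z=\sum_{i\in B:\ A_i\subseteq W} w_i\,p^{-|A_i|}.$$

The event $i\in B$ depends only on $W\setminus A_i$, so it is independent of the event $A_i\subseteq W$. Hence $\mathbb E Z=\mathbb E\,w(B)$.

If $i$ and $j$ (possibly equal) both occur in the sum defining $Z$, then $|A_i\cap A_j|\ge t$, as otherwise $j$ would be a witness for $i$. Moreover, they both occur with probability at most $p^{|A_i\cup A_j|}$. Grouping the indices $j$ according to $S=A_i\cap A_j$, and using spreadness and $|A_i|<2t$, we obtain

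$$\mathbb E Z^2\ \le\sum_{i,j:\ |A_i\cap A_j|\ge t}\frac{w_iw_j}{p^{|A_i\cap A_j|}}\ \le\ \sum_i w_i\sum_{S\subseteq A_i,\ |S|\ge t}\Big(\frac qp\Big)^{|S|}\ \le\ 2^{2t}\Big(\frac qp\Big)^t\ \le\ \frac{4q}{p}.$$

Therefore

$$\mathbb E\,w(B)=\mathbb EZ\le\sqrt{\mathbb EZ^2}\le2\sqrt{q/p}. \tag{1}$$

Now condition on $W$. For each $i\notin B$, choose a witness $j(i)$ and put $A_i'=A_i\cap A_{j(i)}$. The family $(A_i')_{i\notin B}$, with the weights $w_i$, is $q$-spread because $A_i'\subseteq A_i$. Its members have size less than $2^{r-1}$.

By induction, $W_1\cup\dots\cup W_{r-1}$ contains some $A_i'$ with conditional probability at least

$$w(I)-w(B)-2(r-1)\sqrt{q/p}.$$

When it does, we have $A_{j(i)}\subseteq W\cup A_i'\subseteq W_1\cup\dots\cup W_r$. Averaging over $W$ and applying (1) completes the proof. ∎

## 3. Proof of Theorem 1

Let $V$ be the vertex set of $H$, and assume that $n$ is large. Put

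$$s=k-\ell,\qquad N=\frac ns,\qquad d=\Big\lceil \frac{2k}{\gamma}\Big\rceil,\qquad \varepsilon=\frac1{4d},\qquad K=\frac6\gamma .$$

Since $4d<8k/\gamma+4<10k/\gamma$, we have $\varepsilon>c$. For a set $T$ of edges, $v(T)$ denotes the size of their union.

### Step 1. Remove every $d$-th edge from the cycle

Call the elements of $\mathbb Z_n$ *positions*. Let $C$ be the $\ell$-cycle on $\mathbb Z_n$ with edges

$$f_i=\{si,\ si+1,\ \dots,\ si+k-1\},\qquad i\in\mathbb Z_N .$$

Put

$$M=\{f_d,f_{2d},\dots,f_{\lfloor N/d\rfloor d}\},\qquad F=C\setminus M .$$

The cyclic gaps between successive indices in $M$ are at least $d$ and less than $2d$. As $d\ge k$, the edges of $M$ are disjoint. They cover at most $kn/d\le\gamma n/2$ positions.

We claim that

$$v(T)-1\ \ge\ (s+\varepsilon)|T|\qquad\text{for every nonempty }T\subseteq F. \tag{2}$$

Split $T$ into maximal runs of cyclically consecutive edges, and let $\rho$ be the number of runs. Each run avoids $M$, so $|T|\le2d\rho$.

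Each $f_i\in T$ contains the positions $si,\dots,si+s-1$. If $f_i$ ends a run, we also count its position $s(i+1)$, which has not been counted because $f_{i+1}\notin T$. Thus $v(T)\ge s|T|+\rho$.

If $\rho=1$, then $T$ is a single path with at most $2d$ edges, and we have the better bound $v(T)=s|T|+\ell\ge s|T|+2$. This is where $\ell\ge2$ is needed. So in every case

$$v(T)-1\ \ge\ s|T|+\rho/2\ \ge\ (s+\varepsilon)|T|,$$

which proves (2).

### Step 2. Place the vertices at random, with $M$ inside $H$

We construct a random bijection $\sigma:\mathbb Z_n\to V$ in stages.

Take the edges of $M$ one at a time. Map the $k$ positions of the current edge to an ordered $k$-tuple, chosen uniformly among those that form an edge of $H$ and avoid all vertices used so far. At most $\gamma n/2$ vertices have been used, and each lies in at most $n^{k-1}$ edges. Hence there are always at least $\gamma n^k/2$ choices.

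In a final stage, map the remaining $u\ge n/2$ positions to the remaining vertices by a uniformly random bijection. By construction, $\sigma(M)\subseteq H$.

We claim that, for all distinct positions $x_1,\dots,x_m$ and all vertices $y_1,\dots,y_m$,

$$\mathbb P\big(\sigma(x_1)=y_1,\ \dots,\ \sigma(x_m)=y_m\big)\ \le\ (K/n)^m. \tag{3}$$

Consider a stage that assigns $a\ge1$ of the positions $x_i$, and condition on all earlier stages. If the stage handles an edge of $M$, then it assigns these positions as prescribed with probability at most

$$\frac{n^{k-a}}{\gamma n^k/2}\ \le\ (K/n)^a .$$

If it is the final stage, the probability is at most

$$\frac1{u(u-1)\cdots(u-a+1)}\ \le\ (u!)^{-a/u}\ \le\ (3/u)^a\ \le\ (K/n)^a .$$

Multiplying over the stages gives (3).

### Step 3. The remaining edges are spread

Let $X=\binom Vk$ and $q=(2kK)^k\,n^{-s-\varepsilon}$. We claim that

$$\mathbb P\big(S\subseteq\sigma(F)\big)\ \le\ q^{|S|}\qquad\text{for every }S\subseteq X. \tag{4}$$

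We may assume that $S$ is nonempty. Regard it as a $k$-graph on the $m=v(S)\le k|S|$ vertices that it covers, and let $b$ be its number of connected components.

If $S\subseteq\sigma(F)$, then $\sigma^{-1}$ restricts to an *embedding* of $S$ in $F$, that is, an injection of these $m$ vertices into $\mathbb Z_n$ taking edges of $S$ to edges of $F$. If there is no embedding, then (4) is trivial. Otherwise, applying (2) to the image of each component and summing gives

$$m-b\ \ge\ (s+\varepsilon)|S| .$$

There are at most $n^b(2k)^m$ embeddings. To see this, order the vertices of each component so that every vertex after the first shares an edge with an earlier one. The first vertex has at most $n$ possible images. Each later vertex has at most $2k$, since two positions in a common edge of $F$ are at cyclic distance less than $k$.

By (3) and a union bound over the embeddings,

$$\mathbb P\big(S\subseteq\sigma(F)\big)\ \le\ n^b(2k)^m(K/n)^m\ =\ (2kK)^m\,n^{-(m-b)}\ \le\ q^{|S|}.$$

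### Step 4. Add the random edges

For each possible outcome $\tau$ of $\sigma$, let $A_\tau=\tau(F)$ and $w_\tau=\mathbb P(\sigma=\tau)$. This family has total weight $1$, and it is $q$-spread by (4). Put $r=\lfloor\log_2n\rfloor+1$, so that $|A_\tau|\le n<2^r$.

The union of $r$ independent copies of $X_{p/r}$ is distributed as $X_{p'}$ for some $p'\le p$. Hence Lemma 2, applied with $p/r$ in place of $p$, shows that $X_p$ contains some $\tau(F)$ with probability at least

$$1-2r\sqrt{rq/p}\ =\ 1-O\big(n^{-(\varepsilon-c)/2}\log^{3/2}n\big)\ =\ 1-o(1).$$

Every possible outcome $\tau$ satisfies $\tau(M)\subseteq H$. So with high probability $H\cup X_p$ contains a Hamilton $\ell$-cycle $\tau(C)=\tau(M)\cup\tau(F)$. Since $H\cup X_p$ is distributed as $H_p^+$, this proves Theorem 1, and with it Theorem A. ∎
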